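\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hk}{\mathcal{H}^k}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\title[Geometric control via Taylor's formula]{A short proof of the uncertainty principle for sets satisfying the Geometric Control Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Green, Jaye and Mitkovski proved that a function whose spectrum lies within a fixed distance of a dilated compact $C^1$ submanifold is controlled in $L^2$ by its values near a GCC set, uniformly in the dilation. We give a short proof based on Taylor's formula and Plancherel's theorem. It needs neither the Paneah--Logvinenko--Sereda theorem nor any inequality of Remez type.
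\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of an uncertainty principle of Green, Jaye and Mitkovski \cite{GJM}. Their theorem comes from control theory. It yields energy decay for damped fractional wave equations \cite{GJM}, and observability for fractional Schr\"odinger equations (see \cite{GK}).

Let $1\le k\le d$ and $\ell,\gamma>0$. Following \cite{GJM}, we say that $E\subset\R^d$ satisfies the $k$-dimensional $(\ell,\gamma)$-\emph{geometric control condition} (GCC) when
\[
\Hk(Q\cap E)\ge\gamma\ell^k
\]
for all $k$-dimensional cubes $Q\subset \R^d$, in any position, whose side is at least $\ell$. Here $\Hk$ is $k$-dimensional Hausdorff measure. When the values of $\ell$ and $\gamma$ do not matter we speak of the $k$-GCC. We write $\spec(f)$ for the support of $\wh f$, and $\U_\delta(A)=\{x:\dist(x,A)<\delta\}$.

For $k=1$ this is a Euclidean form of the condition of Rauch and Taylor \cite{RT} and of Bardos, Lebeau and Rauch \cite{BLR}. Burq and Joly \cite{BJ} used it to stabilize the damped wave equation on $\R^d$.

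For $k=d$ the condition describes thick sets. By the Paneah--Logvinenko--Sereda (PLS) theorem \cite{Pan,LS,Kov}, such sets control all functions with spectrum in a given ball, at a cost that grows with the radius of the ball. For a shell in place of the ball, the following result removes the dependence on the radius.

\begin{thm}[{\cite[Theorem 1]{GJM}}]\label{sphere}
Given a $1$-GCC set $E\subset\R^d$ and $\beta,\delta>0$, there is a constant $C$ with the following property. If $R>0$ and the spectrum of $f\in L^2(\R^d)$ lies in $\{\xi: R-\beta\le|\xi|\le R+\beta\}$, then
\[
\|f\|_{L^2(\R^d)}\le C\|f\|_{L^2(\U_\delta(E))}.
\]
\end{thm}

This is a special case of the main theorem of \cite{GJM}. In its statement we also allow $k=d$, where $\Sigma$ is a finite set.

\begin{thm}[{\cite[Theorem 2]{GJM}}]\label{manifold}
Let $\Sigma\subset\R^d$ be a compact $C^1$ submanifold of codimension $k\in\{1,\dots,d\}$, let $E$ be a $k$-GCC set, and let $\beta,\delta>0$. Then, with a constant $C$ that does not depend on $R$,
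\[
\|f\|_{L^2(\R^d)}\le C\|f\|_{L^2(\U_\delta(E))}
\]
for all $R>0$ and all $f\in L^2(\R^d)$ with $\spec(f)\subset\U_\beta(R\Sigma)$.
\end{thm}

It is asked in \cite{GJM} whether $\U_\delta(E)$ can be replaced by $E$ in Theorem~\ref{sphere}; see \cite{JS} for progress on the torus. Our argument depends on having $\delta>0$ and does not address this question.

\subsection{Comparison with earlier proofs}

The proof in \cite{GJM} has two stages. The first is a PLS theorem for strips. It is proved by Kovrijkine's method \cite{Kov}, which uses Bernstein's inequalities, a division into good and bad cubes, and a Remez inequality for analytic functions. In the second stage $f$ is localized near the points of a separated net of frequencies, each piece is truncated so that its spectrum fits in a strip, and the pieces and truncation errors are summed. Green and Kleinhenz \cite{GK} likewise combine the PLS theorem with almost orthogonality in their extension to thinner shells.

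From \cite{GJM} we keep the reduction to spectra that are flat at a large scale, and the idea of localizing in frequency by convolution with a bump function supported in $B(0,\delta)$. Our observation is that this convolution makes the PLS theorem unnecessary. Derivatives of a localized piece fall on the bump function, so \emph{all} of them are controlled on $E$ by the values of $f$ on $\U_\delta(E)$. It is therefore enough to recover a function from many derivatives on $E$, and Taylor's formula does this directly. No truncation is needed, since the Taylor remainder can be estimated for any spectrum. We also integrate over the centers of localization instead of summing over a net. This replaces almost orthogonality by Plancherel's theorem, as is usual for the short-time Fourier transform \cite[Chapter 3]{Gro}.

Taylor expansion is an established tool for sampling band-limited functions together with their derivatives \cite{Raz,AGH}, and Proposition~\ref{taylor} below is a directional version of that idea. Polynomial approximation also appears in proofs of PLS-type theorems \cite{Kov,JS,Mar}, but there it is paired with an inequality of Remez or Tur\'an type.

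\section{A Poincar\'e inequality for GCC sets}

From now on $\|\cdot\|$ is the norm of $L^2(\R^d)$ and $\wh f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$. Another normalization would only rescale $R$ and $\beta$. We put $L=\pi\sqrt k\,\ell$.

The next proposition takes the place of the PLS theorem for strips. Its last term is small for large $N$ if $\wh F$ is concentrated near the kernel of $P$.

\begin{prop}\label{taylor}
Let $E$ be a closed set satisfying the $k$-dimensional $(\ell,\gamma)$-GCC, let $P$ be an orthogonal projection of rank $k$, and let $N\ge1$. If $F$ is smooth and all its derivatives lie in $L^2(\R^d)$, then
\[
\frac{\gamma}{2}\|F\|^2\le e^{d\ell}\sum_{|\alpha|<N}\|D^\alpha F\|_{L^2(E)}^2
+\frac{L^{2N}}{(N!)^2}\int_{\R^d}|P\zeta|^{2N}|\wh F(\zeta)|^2\,d\zeta .
\]
\end{prop}

\begin{proof}
Let $Q$ be a $k$-dimensional cube of side $\ell$, centered at $0$, in the range of $P$. By Tonelli's theorem and the GCC,
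\begin{align*}
\int_Q\int_E|F(x+y)|^2\,dx\,d\Hk(y)
&=\int_{\R^d}|F(x)|^2\,\Hk\bigl((x-Q)\cap E\bigr)\,dx\\
&\ge\gamma\ell^k\|F\|^2 .
\end{align*}
Hence there is a point $y\in Q$ with
\begin{equation}\label{shift}
\gamma\|F\|^2\le\|F(\cdot+y)\|_{L^2(E)}^2 .
\end{equation}
For this $y$, write
\[
F(\cdot+y)=T+r,\qquad T=\sum_{|\alpha|<N}\frac{y^\alpha}{\alpha!}D^\alpha F .
\]
Since $|y|\le\sqrt k\,\ell/2$, we have $\sum_\alpha|y^\alpha|/\alpha!=e^{|y_1|+\dots+|y_d|}\le e^{d\ell/2}$. The Cauchy--Schwarz inequality then gives $|T|^2\le e^{d\ell}\sum_{|\alpha|<N}|D^\alpha F|^2$. Next, put $t=2\pi y\cdot\zeta=2\pi y\cdot P\zeta$, so that $|t|\le L|P\zeta|$. Then
\[
|\wh r(\zeta)|=\Bigl|e^{it}-\sum_{j<N}\frac{(it)^j}{j!}\Bigr|\,|\wh F(\zeta)|
\le\frac{(L|P\zeta|)^N}{N!}\,|\wh F(\zeta)| .
\]
The right side of \eqref{shift} is at most $2\|T\|_{L^2(E)}^2+2\|\wh r\,\|^2$, and the proposition follows.
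\end{proof}

\section{Proofs of the main results}

As in \cite{GJM}, both theorems are deduced from a statement about sets that are nearly flat at a single large scale.

\begin{thm}[{cf.\ \cite[Theorem 8]{GJM}}]\label{flat}
Let $k\in\{1,\dots,d\}$ and $\beta,\delta,\ell,\gamma>0$. There are constants $\rho$ and $C$, depending only on these numbers and $d$, for which the following holds. Assume that
\begin{enumerate}
\item $\Gamma\subset\R^d$, and for each $a\in\Gamma$ there is an affine $(d-k)$-plane $\Pi_a$ with $\Gamma\cap B(a,\rho)\subset\U_\beta(\Pi_a)$;
\item $E\subset\R^d$ has the $k$-dimensional $(\ell,\gamma)$-GCC.
\end{enumerate}
Then $\|f\|\le C\|f\|_{L^2(\U_\delta(E))}$ for all $f\in L^2(\R^d)$ with $\spec(f)\subset\U_\beta(\Gamma)$.
\end{thm}

\begin{proof}
Passing to the closure of $E$ preserves the GCC and does not change $\U_\delta(E)$, so we may take $E$ closed. Fix $\varphi\in C_0^\infty(B(0,\delta))$ with $\varphi\ge0$ and $\|\varphi\|=1$. Since $\wh\varphi(0)>0$, the number $c=\int_{B(0,\beta)}|\wh\varphi|^2$ is positive. Choose first $N\ge 1$ and then $\rho>3\beta$ so large that
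\begin{equation}\label{choice}
\frac{(5\beta L)^{2N}}{(N!)^2}\le\frac{c\gamma}{8},\qquad
\int_{|\zeta|\ge\rho-3\beta}|\zeta|^{2N}|\wh\varphi(\zeta)|^2\,d\zeta\le(5\beta)^{2N}.
\end{equation}
The function
\[
w(\zeta)=\frac{L^{2N}}{(N!)^2}\Bigl((5\beta)^{2N}+|\zeta|^{2N}\chi_{\{|\zeta|\ge\rho-3\beta\}}\Bigr)|\wh\varphi(\zeta)|^2
\]
then satisfies $\int w\le c\gamma/4$. For $\xi\in\Omega:=\U_{2\beta}(\Gamma)$, define
\[
F_\xi(x)=\int_{\R^d}f(u)\varphi(x-u)e^{-2\pi i u\cdot\xi}\,du .
\]
This function is smooth, all its derivatives lie in $L^2$, and
\[
\wh{F_\xi}(\zeta)=\wh f(\xi+\zeta)\,\wh\varphi(\zeta).
\]

Fix $\xi\in\Omega$, and pick $a\in\Gamma$ with $|\xi-a|<2\beta$. Let $P$ be the orthogonal projection whose kernel is the $(d-k)$-dimensional subspace parallel to $\Pi_a$. Suppose that $\xi+\zeta\in\spec(f)$ and $|\zeta|<\rho-3\beta$. There is $b\in\Gamma$ with $|\xi+\zeta-b|<\beta$, and so $|\zeta-(b-a)|<3\beta$. In particular $|b-a|<\rho$, so both $a$ and $b$ lie within $\beta$ of $\Pi_a$. Therefore
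\[
|P\zeta|\le|P(b-a)|+3\beta\le5\beta .
\]
When $|\zeta|\ge\rho-3\beta$ we simply use $|P\zeta|\le|\zeta|$. Proposition~\ref{taylor} now gives
\begin{equation}\label{piece}
\frac\gamma2\|F_\xi\|^2\le e^{d\ell}\sum_{|\alpha|<N}\|D^\alpha F_\xi\|^2_{L^2(E)}+\int_{\R^d}|\wh f(\xi+\zeta)|^2w(\zeta)\,d\zeta .
\end{equation}

The projection $P$ no longer appears, and we integrate \eqref{piece} over $\xi\in\Omega$. The last term contributes at most $\frac{c\gamma}{4}\|f\|^2$. On the left, $\Omega$ contains $B(\eta,\beta)$ for every $\eta\in\spec(f)$, so
\[
\int_\Omega\|F_\xi\|^2\,d\xi=\int_{\R^d}|\wh f(\eta)|^2\int_\Omega|\wh\varphi(\eta-\xi)|^2\,d\xi\,d\eta\ge c\|f\|^2 .
\]
Finally, $D^\alpha F_\xi(x)$ is the value at $\xi$ of the Fourier transform of the function $u\mapsto f(u)(D^\alpha\varphi)(x-u)$. For $x\in E$ this function vanishes outside $\U_\delta(E)$. By Plancherel's theorem in $\xi$,
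\begin{align*}
\int_\Omega\|D^\alpha F_\xi\|_{L^2(E)}^2\,d\xi
&\le\int_E\int_{\U_\delta(E)}|f(u)|^2|(D^\alpha\varphi)(x-u)|^2\,du\,dx\\
&\le\|D^\alpha\varphi\|^2\,\|f\|^2_{L^2(\U_\delta(E))}.
\end{align*}
These three estimates together give
\begin{equation}\label{final}
\|f\|^2\le\frac{4e^{d\ell}}{c\gamma}\Bigl(\sum_{|\alpha|<N}\|D^\alpha\varphi\|^2\Bigr)\|f\|^2_{L^2(\U_\delta(E))},
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{manifold}]
Let $\rho$ be given by Theorem~\ref{flat}, and let $T_a$ be the affine tangent plane to $\Sigma$ at $a$. Cover $\Sigma$ by finitely many patches, each the graph of a function with uniformly continuous derivative over a convex set. The mean value theorem then provides $r_0>0$ such that
\[
\dist(b,T_a)\le\frac{\beta}{\rho}\,|b-a|\qquad\text{for }a,b\in\Sigma\text{ with }|b-a|<r_0 .
\]
Put $R_0=\rho/r_0$. If $R\ge R_0$, then $R\Sigma\cap B(Ra,\rho)\subset\U_\beta(RT_a)$ for every $a\in\Sigma$, and Theorem~\ref{flat} applies with $\Gamma=R\Sigma$.

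If $R<R_0$, then $\U_\beta(R\Sigma)\subset B(0,\beta')$, where $\beta'=\beta+R_0\max_{a\in\Sigma}|a|$. In this case we apply Theorem~\ref{flat} with $\Gamma=\{0\}$ and with $\beta'$ in place of $\beta$. The larger of the two constants serves for all $R>0$.
\end{proof}

Theorem~\ref{sphere} follows by taking $k=1$ and $\Sigma=\mathbb S^{d-1}$, since the shell is contained in $\U_{2\beta}(R\mathbb S^{d-1})$.

\begin{rem}
The proof also gives explicit constants. Rescale so that $\ell=1$, assume $\delta\le1\le\beta$, and put $K=\beta+\delta^{-1}+\log(1/\gamma)$. Implied constants below depend only on $d$. Take $\varphi=\delta^{-d/2}\psi(\cdot/\delta)$, where $\psi$ is a fixed bump function of Gevrey class $2$. Then
\[
c\gtrsim\delta^d,\qquad \|D^\alpha\varphi\|\le(A|\alpha|^2/\delta)^{|\alpha|}\quad(\alpha\ne0),
\]
with $A=A(d)$. The first condition in \eqref{choice} thus holds for some $N\lesssim K$. The integral in the second is at most $(\rho-3\beta)^{-2N}\|\Delta^N\varphi\|^2$, so that condition holds for some $\rho\lesssim \beta+N^4\delta^{-2}\lesssim K^6$. By \eqref{final}, Theorem~\ref{flat} holds with $\log C\lesssim K\log K$. For the sphere we have $\dist(b,T_a)=|b-a|^2/2$, so we may take $R_0\lesssim\rho^2$. Hence Theorem~\ref{sphere} holds with
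\[
\log C\lesssim K^{12}\log K .
\]

For comparison, the proof of Theorem~\ref{flat} in \cite{GJM} gives both $C$ and $\rho$ in the form $C_1\delta^{-d-1}(C_0/\gamma)^{C_0\beta}$. We do not recover that bound for $C$, which is better than ours for small $\delta$. On the other hand, our scale $\rho$ is polynomial rather than exponential in $\beta$.
\end{rem}

\end{document}
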